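\documentclass[a4paper,leqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bi}{\boldsymbol 1}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bignorm}[1]{\Big\lVert #1\Big\rVert}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Factoring the identity on Tsirelson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Factorization property, large diagonal, Tsirelson's space,
  Ackermann function}
\subjclass[2020]{46B15, 46B25, 47A68}

\begin{abstract}
  We prove that the identity on Tsirelson's space factors through
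  every operator whose diagonal is bounded away from zero. This
  answers a question of Lechner, Motakis, M\"uller and
  Schlumprecht. The result extends to mixed Tsirelson spaces, to their
  convexifications and to the dual bases. For Tsirelson's space we
  also find the best constant up to an absolute factor: for operators
  of norm at most $M$ with diagonal entries of modulus at least~$1$ it
  is $2^{\alpha(M)}$, where $\alpha$ is an inverse Ackermann
  function. It follows that the factorization property does not imply
  the uniform factorization property.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about complemented subspaces and ideals of operators
come down to deciding whether the identity $I$ of a Banach space $X$
\emph{factors through} a given operator $S$ on $X$. This means that
$I=BSA$ for some operators $A$ and $B$ on $X$. When $X$ has a basis
$(e_i)$ with biorthogonal functionals $(e_i^*)$, one would like to
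read the answer off the matrix of $S$. We say that $S$ has \emph{large
  diagonal} if
\[
\inf_i\,\abs{e_i^*(Se_i)}>0\ ,
\]
and that $(e_i)$ has the \emph{factorization property} if the identity
factors through every operator with large diagonal. Throughout,
scalars are real and operators are bounded and linear.

To measure the cost of a factorization, let $\gamma(S)$ be the infimum
of $\norm{A}\norm{B}$ over all pairs with $I=BSA$, with
$\inf\emptyset=\infty$. For an integer $M\geq2$ put
\[
\Phi(M)=\sup\big\{\gamma(S):\ \norm{S}\leq M,\
\abs{e_i^*(Se_i)}\geq1\text{ for all }i\big\}\ .
\]
The basis has the \emph{uniform factorization property} if $\Phi$ is
bounded. In other words, the cost is controlled by the lower bound on
the diagonal alone.

The unit vector bases of $\ell_p$, $1\leq p<\infty$, and of
$\mathrm c_0$ have both properties. A.~D.~Andrew~\cite{andrew} showed
that the Haar system of $L_p[0,1]$, $1<p<\infty$, has the
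factorization property. N.~J.~Laustsen, R.~Lechner and
P.~F.~X.~M\"uller~\cite{llm} proved the same for the bi-parameter Haar
system in mixed-norm Hardy spaces. They also showed, using a space of
Gowers, that an unconditional basis may fail the property. The
finite-dimensional counterpart of the problem is the restricted
invertibility studied by J.~Bourgain and L.~Tzafriri~\cite{bt}, both
for $\ell_p^n$ and for general unconditional bases.

The two properties above were named and studied systematically by
R.~Lechner, P.~Motakis, P.~F.~X.~M\"uller and
Th.~Schlumprecht~\cite{lmms}. Their method rests on a game, in which
one player has to build a copy of the basis while the other keeps
pushing the construction further out. They showed that the method does
not apply to the unit vector basis of Tsirelson's space $T$, and asked
whether this basis has the factorization property all the same. (We
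follow the convention of~\cite{fj}, so the space originally
constructed in~\cite{tsirelson} is $T^*$.) The difficulty is that
sparse subsequences of the basis of $T$ are not equivalent to the
basis, so the usual gliding hump argument produces the wrong space.

We give a positive answer, for $T$ and also for the mixed Tsirelson
spaces $T[(\cS_n,\theta_n)]$ of S.~A.~Argyros and
I.~Deliyanni~\cite{ad}. These spaces are defined in
Section~\ref{sec:mixed}.

\begin{mainthm}
  \label{main:factor}
  Let $X$ be Tsirelson's space, or any mixed Tsirelson space
  $T[(\cS_n,\theta_n)]$ with $\theta_1>0$, and let $1\leq
  p<\infty$. The unit vector basis of the $p$-convexification
  $X^{(p)}$ has the factorization property. So do its biorthogonal
  sequence and all subsequences of either.
\end{mainthm}

The proof has two parts. In Section~\ref{sec:criterion} we replace the
gliding hump argument by a counting argument. It is valid for every
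unconditional basis, and it finds the $k^{\text{th}}$ vector among the
first $M^{9k^2}$ coordinates. In Section~\ref{sec:mixed} we show that
subsequences growing at this rate are equivalent to the whole
basis. For $T$ this last fact is due to S.~F.~Bellenot~\cite{bellenot}.

The constant in Theorem~\ref{main:factor} depends on the norm of the
operator, although very weakly. To describe the dependence, define
functions $g_r\colon\bn\to\bn$ by
\[
g_0(n)=n+1\ ,\qquad g_{r+1}(n)=g_r^{(n)}(n)\ ,
\]
where $g^{(n)}$ is the $n^{\text{th}}$ iterate of $g$. Our inverse
Ackermann function is
\[
\alpha(M)=\min\{r\geq0:\ g_r(2)>M\}\ .
\]
In Section~\ref{sec:constant} we determine the order of $\Phi$.

\begin{mainthm}
  \label{main:constant}
  There are absolute constants $c,C>0$ such that, for $p=1$ and for
  $2\leq p<\infty$, the unit vector basis of $T^{(p)}$ satisfies
  \[
  c\,2^{\alpha(M)/p}\leq\Phi(M)\leq C\,2^{\alpha(M)/p}
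  \qquad\text{for all integers }M\geq2\ .
  \]
\end{mainthm}

Thus the basis of $T$ has the factorization property but not the
uniform factorization property. The method of~\cite{lmms} always gives
the uniform property, and it was left open there whether the two can
differ. We know of no earlier example separating them.

\section{Subsequences of moderate growth}
\label{sec:criterion}

In this section $(e_i)$ is a normalized, $1$-unconditional basis of a
Banach space~$X$. For a finite set $A\subset\bn$ we write
$\bi_A=\sum_{i\in A}e_i$ and $\bi_A^*=\sum_{i\in A}e_i^*$. The matrix
entries of an operator $S$ on $X$ are $s_{ij}=e_i^*(Se_j)$.

We will nearly diagonalize $S$ on vectors of the form $e_i-e_j$. The
first lemma ensures that taking such differences need not destroy the
diagonal. Its proof uses a level set of a norming functional to find a
large set whose indicator has small dual norm. This device appears, in
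iterated form, in~\cite[Section~4]{dkosz}.

\begin{lem}
  \label{lem:pair}
  Suppose that $\norm{S}\leq M$ and that $s_{ii}=1$ for all $i$. Then
  every finite set $E\subset\bn$ with $\abs{E}>32M^3$ contains
  distinct $i$ and $j$ with $s_{ij}+s_{ji}\leq1$.
\end{lem}

\begin{proof}
  Suppose that there is no such pair. For every non-empty $A\subset E$
  we then have
  \[
  M\norm{\bi_A}\norm{\bi_A^*}\geq\bi_A^*(S\bi_A)
  \geq\abs{A}+\binom{\abs{A}}{2}\geq\frac{\abs{A}^2}{2}\ .
  \]
  Each of the two norms on the left is at most $\abs{A}$. Therefore
  \begin{equation}
    \label{eq:both-large}
    \norm{\bi_A}\geq\frac{\abs{A}}{2M}\qquad\text{and}\qquad
    \norm{\bi_A^*}\geq\frac{\abs{A}}{2M}\ .
  \end{equation}
  Choose a functional $z=\sum_{i\in E}z_ie_i^*$ of norm one with
  $z_i\geq0$ and $z(\bi_E)=\norm{\bi_E}$, and let
  $A=\{i\in E:\ z_i\geq1/(4M)\}$. Since $z_i\leq1$ for all $i$, we get
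  \[
  \frac{\abs{E}}{2M}\leq z(\bi_E)\leq\abs{A}+\frac{\abs{E}}{4M}\ ,
  \]
  so $\abs{E}\leq4M\abs{A}$. By unconditionality
  $\norm{\bi_A^*}\leq4M$, and so~\eqref{eq:both-large} gives
  $\abs{A}\leq8M^2$. Hence $\abs{E}\leq32M^3$, a contradiction.
\end{proof}

\begin{lem}
  \label{lem:diagonal}
  Let $M\geq2$ be an integer. Suppose that $\norm{S}\leq M$ and that
  $s_{ii}=1$ for all $i$. Then there are integers
  \[
  M^{9(k-1)^2}<i_k<j_k\leq M^{9k^2}\qquad(k\in\bn)
  \]
  such that $x_k=e_{i_k}-e_{j_k}$ and $x_k^*=e_{i_k}^*-e_{j_k}^*$
  satisfy
  \[
  x_k^*(Sx_k)\geq1\qquad\text{and}\qquad
  \abs{x_l^*(Sx_k)}\leq4^{-\max(k,l)}\quad\text{for }k\neq l\ .
  \]
\end{lem}

\begin{proof}
  Assume that $i_l$ and $j_l$ have been chosen for $l<k$. Divide
  $[-2M,2M]$ into $4^{k+1}M$ intervals of length $4^{-k}$. Colour each
  integer $i$ in $(M^{9(k-1)^2},M^{9k^2}]$ by recording which of these
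  intervals contains each of the $2(k-1)$ numbers
  \[
  x_l^*(Se_i)\ ,\qquad e_i^*(Sx_l)\qquad(1\leq l<k)\ .
  \]
  More than $M^{8k^2}$ integers are coloured, and
  \[
  32M^3\big(4^{k+1}M\big)^{2(k-1)}=2M^{2k+1}16^{k^2}\leq M^{8k^2}\ .
  \]
  So some colour class has more than $32M^3$ elements. By
  Lemma~\ref{lem:pair} it contains $i_k<j_k$ with
  \[
  x_k^*(Sx_k)=2-s_{i_kj_k}-s_{j_ki_k}\geq1\ .
  \]
  As $i_k$ and $j_k$ have the same colour, both $\abs{x_l^*(Sx_k)}$
  and $\abs{x_k^*(Sx_l)}$ are at most $4^{-k}$ for every $l<k$.
\end{proof}

This leads to the following criterion.

\begin{thm}
  \label{thm:criterion}
  If $(e_k)$ is equivalent to each of its subsequences $(e_{m_k})$
  with $\log m_k=O(k^2)$, then it has the factorization property.

  More precisely, let $M\geq2$ be an integer, and suppose that
  \begin{equation}
    \label{eq:equivalence}
    \frac1{C_1}\Bignorm{\sum a_ke_k}\leq\Bignorm{\sum a_ke_{m_k}}
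    \leq C_2\Bignorm{\sum a_ke_k}
  \end{equation}
  for all finitely supported $(a_k)$ and all $m_1<m_2<\dots$ with
  $m_k\leq M^{9k^2}$. Then $\Phi(M)\leq6C_1C_2$.
\end{thm}

\begin{proof}
  Let $\norm{S}\leq M$ and $\abs{s_{ii}}\geq1$ for all $i$. The
  diagonal operator with entries $1/s_{ii}$ is a contraction. After
  composing with it we may assume that $s_{ii}=1$ for all $i$. Apply
  Lemma~\ref{lem:diagonal}, put $d_k=x_k^*(Sx_k)\geq1$, and define
  \[
  Ax=\sum_ke_k^*(x)\,x_k\ ,\qquad
  Bx=\sum_k\frac{x_k^*(x)}{d_k}\,e_k\ .
  \]
  Unconditionality and~\eqref{eq:equivalence}, applied to $(i_k)$ and
  to $(j_k)$, give $\norm{A}\leq2C_2$ and $\norm{B}\leq2C_1$. The
  matrix of $BSA-I$ has zero diagonal, and the moduli of its entries
  add up to at most
  \[
  \sum_{k=2}^\infty2(k-1)4^{-k}=\frac29\ .
  \]
  Hence $\norm{BSA-I}\leq2/9$, and $BSA$ has an inverse $U$ of norm at
  most $9/7$. From $I=(UB)SA$ we obtain $\gamma(S)\leq6C_1C_2$.

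  For a given $S$ we used~\eqref{eq:equivalence} for two subsequences
  only. Every operator with large diagonal has a scalar multiple of
  the kind just considered, so the first assertion follows as well.
\end{proof}

\section{The class of mixed Tsirelson spaces}
\label{sec:mixed}

For non-empty finite sets $E,F\subset\bn$ we write $E<F$, and call the
sets \emph{successive}, if $\max E<\min F$. The same terminology
applies to vectors and functionals through their supports. The
\emph{Schreier families} are defined as follows. The family $\cS_0$
consists of the singletons and the empty set. The family $\cS_{n+1}$
consists of the empty set and all unions
\[
F_1\cup\dots\cup F_k\ ,\qquad\text{where }F_j\in\cS_n\ ,\quad
F_1<\dots<F_k\ ,\quad k\leq\min F_1\ .
\]
These families increase with $n$. Each is closed under taking subsets
and under \emph{spreading}, that is, under replacing the elements of a
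set by larger or equal ones in an order-preserving way.

Fix numbers $0\leq\theta_n<1$ $(n\in\bn)$ with $\theta_1>0$. Let
$(t_i)$ be the unit vector basis of $\mathrm c_{00}$ and $(t_i^*)$ the
coordinate functionals. Let $W$ be the smallest set of functionals
that contains every $\pm t_i^*$, and that contains
$\theta_n(f_1+\dots+f_d)$ whenever
\[
\theta_n>0\ ,\qquad f_1<\dots<f_d\text{ belong to }W\ ,\qquad
\{\min\supp f_i:\ 1\leq i\leq d\}\in\cS_n\ .
\]
The \emph{mixed Tsirelson space} $X=T[(\cS_n,\theta_n)]$ is the
completion of $\mathrm c_{00}$ under the norm
$\norm{x}=\sup_{f\in W}f(x)$. Tsirelson's space $T$ is the case
$\theta_1=1/2$ and $\theta_n=0$ for $n\geq2$. The
\emph{$p$-convexification} $X^{(p)}$ has the norm
\[
\Bignorm{\sum a_it_i}_{X^{(p)}}=\Bignorm{\sum\abs{a_i}^pt_i}_X^{1/p}\ .
\]
The set $W\cup\{0\}$ is closed under changes of sign and under
restriction to subsets of $\bn$. So $(t_i)$ is a normalized,
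$1$-unconditional basis of each of these spaces. In the rest of this
section $\norm{\cdot}$ is the norm of $X$.

The next two lemmas are of a standard kind. For $T$ the norm estimates
go back to P.~G.~Casazza, W.~B.~Johnson and L.~Tzafriri~\cite{cjt};
for the technique of splitting a functional into three parts, see
also~\cite{manoussakis}. We give the short proofs.

\begin{lem}
  \label{lem:schreier}
  Let $n\geq1$, and let $G_1<\dots<G_d$ be sets with at most three
  elements each, such that $\{\min G_i:\ 1\leq i\leq d\}\in\cS_n$. Then
  $G=\bigcup G_i$ is a union of at most two successive members of
  $\cS_n$.
\end{lem}

\begin{proof}
  If $n=1$, then $d\leq\min G$, so the first $d$ elements of $G$ form
  a member of $\cS_1$. At most $2d$ elements remain, and each of them
  is at least $2d$.

  Now assume the result for $n$, and suppose that the set of minima
  belongs to $\cS_{n+1}$. It is then a union of $k\leq\min G$
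  successive members of $\cS_n$. By the induction hypothesis, $G$ is a
  union of at most $2k$ successive members of $\cS_n$. The union of
  the first $k$ of these lies in $\cS_{n+1}$, and so does the union of
  the others.
\end{proof}

\begin{lem}
  \label{lem:basic}
  The following hold for all finitely supported sequences $(a_j)$.
  \begin{enumerate}
  \item[(i)] If $(k_j)$ and $(l_j)$ are strictly increasing and
    $k_j\leq l_j$, then
    $\norm{\sum a_jt_{k_j}}\leq\norm{\sum a_jt_{l_j}}$.
  \item[(ii)] If $N_1<N_2<\dots$, and $x_j$ is supported in
    $[N_j,N_{j+1})$ with $\norm{x_j}\geq\abs{a_j}$, then
    $\norm{\sum_{j\leq q}a_jt_{N_j}}\leq\norm{\sum_{j\leq q}x_j}$ for
    every $q$.
  \item[(iii)] If $3\leq N_1<N_2<\dots$, then
    $\norm{\sum a_jt_{N_{j+1}}}\leq3\norm{\sum a_jt_{N_j}}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Since the Schreier families are closed under spreading, induction on
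  the construction of $W$ gives two facts. First, if
  $\sum c_jt_{k_j}^*\in W$, then $\sum c_jt_{l_j}^*\in W$. Secondly,
  if $\sum c_jt_{N_j}^*\in W$ and each $f_j\in W$ is supported in
  $[N_j,N_{j+1})$, then $\sum c_jf_j\in W$. These imply (i) and~(ii).

  For $f=\sum c_jt_{N_{j+1}}^*$ write $f^-=\sum c_jt_{N_j}^*$. To
  prove~(iii) it is enough to show that if $f\in W$, then $f^-$ is a
  sum of at most three successive members of $W$. This is clear for
  $f=\pm t_{N_{j+1}}^*$. Let $f=\theta_n(f_1+\dots+f_d)$ be as in the
  definition of $W$, and assume that each $f_i^-$ has been split into
  at most three successive pieces belonging to $W$. Let $G_i$ be the
  set of the minima of the supports of these pieces.

  Since $N_1\geq3$, we have $G_1\in\cS_1\subset\cS_n$, and so
  $\theta_nf_1^-\in W$. For $2\leq i\leq d$ we have
  $\min G_i\geq\min\supp f_{i-1}$. Hence
  $\{\min G_i:\ 2\leq i\leq d\}\in\cS_n$. By Lemma~\ref{lem:schreier},
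  $\theta_n(f_2^-+\dots+f_d^-)$ is a sum of at most two successive
  members of $W$. This completes the induction.
\end{proof}

For a non-empty finite set $J\subset\bn$ let
\[
\lambda(J)=\max\big\{\norm{x}_{\ell_1}:\ \supp x\subset J,\
\norm{x}\leq1\big\}\ .
\]
The set function $\lambda$ is increasing and, by unconditionality,
subadditive. We also have
\begin{equation}
  \label{eq:lambda}
  \lambda\big([n,g_r(n))\big)\leq\theta_1^{-r}
  \qquad(n\geq1,\ r\geq0)\ .
\end{equation}
This is trivial for $r=0$. For the induction step, note that
$[n,g_{r+1}(n))$ is a union of $n$ successive intervals of the form
$[n',g_r(n'))$. If $x_1,\dots,x_n$ are supported in these intervals,
then $\norm{\sum x_j}\geq\theta_1\sum\norm{x_j}$.

The following proposition extends an estimate of
Bellenot~\cite{bellenot} for $T$.

\begin{prop}
  \label{prop:shift}
  Let $(u_k)$ be a subsequence of $(t_i)$. Let $m_1<m_2<\dots$, and
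  suppose that $\Lambda=\sup_N\lambda([N,m_N])$ is finite. Then for
  all finitely supported $(a_k)$,
  \[
  \Bignorm{\sum a_ku_k}\leq\Bignorm{\sum a_ku_{m_k}}
  \leq11\Lambda\Bignorm{\sum a_ku_k}\ .
  \]
\end{prop}

\begin{proof}
  All three parts of Lemma~\ref{lem:basic} pass from $(t_i)$ to the
  subsequence $(u_k)$, and part~(i) gives the first inequality. For
  the second, put $N_1=3$, $N_{j+1}=m_{N_j}+1$ and
  $J_j=[N_j,m_{N_j}]$. The intervals $J_j$ partition $[3,\infty)$, and
  $m_k<N_{j+2}$ for $k\in J_j$. Let
  \[
  x=\sum_ka_ku_k\ ,\qquad x_j=\sum_{k\in J_j}a_ku_k\ ,\qquad
  b_j=\sum_{k\in J_j}\abs{a_k}\ .
  \]
  Then $b_j\leq\Lambda\norm{\sum_{k\in J_j}a_kt_k}
  \leq\Lambda\norm{x_j}$.

  The vector $\sum_{k\geq3}a_ku_{m_k}$ is a convex combination of
  vectors $\sum_j\pm b_ju_{m_{k_j}}$ with $k_j\in J_j$. For each of
  these we use parts (i), (iii) (twice) and (ii) of
  Lemma~\ref{lem:basic} to get
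  \[
  \Bignorm{\sum_j\pm b_ju_{m_{k_j}}}
  \leq\Bignorm{\sum_jb_ju_{N_{j+2}}}
  \leq9\Bignorm{\sum_jb_ju_{N_j}}\leq9\Lambda\norm{x}\ .
  \]
  The terms $k=1,2$ contribute at most
  $2\norm{x}\leq2\Lambda\norm{x}$.
\end{proof}

The numbers $g_r(n)$ are increasing in both $r$ and $n$. We have
$g_1(n)=2n$, $g_2(n)=n2^n$ and $g_3(2)=2048$. If $n\geq2$ and
$s=g_3(n)$, then $s\geq\max(n,2048)$, and so
\begin{equation}
  \label{eq:g4}
  g_4(n)\geq g_3(s)\geq g_2(g_2(s))>2^{2^s}>2^{9s^3}\geq n^{9n^2}\ .
\end{equation}
We can now prove Theorem~\ref{main:factor}, with an explicit bound.

\begin{thm}
  \label{thm:factor}
  Let $X=T[(\cS_n,\theta_n)]$ with $\theta_1>0$, and let $1\leq
  p<\infty$. Let $(e_k)$ be a subsequence of the unit vector basis of
  $X^{(p)}$, or of its biorthogonal sequence. Then, as a basis of its
  closed linear span, $(e_k)$ satisfies
  \[
  \Phi(M)\leq6\big(33\,\theta_1^{-\alpha(M)-4}\big)^{1/p}
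  \qquad\text{for all integers }M\geq2\ .
  \]
  In particular, $(e_k)$ has the factorization property.
\end{thm}

\begin{proof}
  Let $m_1<m_2<\dots$ satisfy $m_k\leq M^{9k^2}$, and put
  $r=\alpha(M)$. If $N\geq M$, then $[N,m_N]\subset[N,g_4(N))$
  by~\eqref{eq:g4}. If $N<M$, then
  \[
  [N,m_N]\subset[1,g_4(M))\subset\{1\}\cup[2,g_r(2))\cup[M,g_4(M))\ .
  \]
  In both cases~\eqref{eq:lambda} gives
  \[
  \lambda([N,m_N])\leq1+\theta_1^{-r}+\theta_1^{-4}
  \leq3\theta_1^{-r-4}\ .
  \]
  Apply Proposition~\ref{prop:shift} to the coefficients
  $\abs{a_k}^p$. It shows that every subsequence of the basis of
  $X^{(p)}$ satisfies~\eqref{eq:equivalence} with $C_1=1$ and
  $C_2=(33\,\theta_1^{-r-4})^{1/p}$. The coordinate projections have
  norm one, so by duality the biorthogonal functionals
  satisfy~\eqref{eq:equivalence} with the two constants
  interchanged. Theorem~\ref{thm:criterion} now applies.
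\end{proof}

\section{The best constant}
\label{sec:constant}

The upper bound in Theorem~\ref{main:constant} is the case
$\theta_1=1/2$ of Theorem~\ref{thm:factor}. For the lower bound we use
an operator that has rank one on a long initial segment of the
basis. Any factorization must then move the beginning of the space,
apart from one dimension, into a distant tail. Such a tail is locally
like $\ell_p$, whereas the beginning of the space is not.

We need two published results. The first is a consequence of the
equivalence of the Tsirelson norm with its modified version, proved by
P.~G.~Casazza and E.~Odell.

\begin{thm}[{\cite{co}; see also \cite[Chapter~V]{cs}}]
  \label{thm:co}
  There is a constant $\kappa\geq1$ with the following property. If
  $x_1,\dots,x_n\in T$ have pairwise disjoint supports contained in
  $[n,\infty)$, then $\sum\norm{x_j}_T\leq\kappa\norm{\sum x_j}_T$.
\end{thm}

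The second is Grothendieck's theorem. We will use it in the way that
J.~Lindenstrauss and A.~Pe{\l}czy\'nski used it to prove that $\ell_1$
has a unique unconditional basis.

\begin{thm}[{see \cite{lp}}]
  \label{thm:gt}
  There is a constant $K_G\geq1$ such that, for every operator
  $V\colon\ell_1^L\to\ell_2$ and all $y_1,\dots,y_m\in\ell_1^L$,
  \[
  \sum_i\norm{Vy_i}_{\ell_2}\leq
  K_G\norm{V}\max_\pm\Bignorm{\sum_i\pm y_i}_{\ell_1}\ .
  \]
\end{thm}

The next lemma says that~\eqref{eq:lambda} is of the right order for
$T$. Estimates of this type are known; see~\cite{bellenot,cs}, and
see~\cite{jn} for their use in bounding Euclidean distortion in
$T^{(2)}$. To locate the support precisely we give a proof, based on
the repeated averages of~\cite{amt}.

\begin{lem}
  \label{lem:average}
  For every $r\geq1$ there is a vector $v$ with non-negative
  coordinates, supported in $[1,g_{r+1}(2))$, such that
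  $\norm{v}_{\ell_1}=1$ and $\norm{v}_T\leq5\cdot2^{-r}$.
\end{lem}

\begin{proof}
  Define probability vectors $v_{r,n}$, supported in $[n,g_r(n))$, by
  \[
  v_{0,n}=t_n\ ,\qquad v_{r+1,n}=\frac1n\sum_{j=0}^{n-1}v_{r,n_j}\ ,
  \quad\text{where }n_j=g_r^{(j)}(n)\ .
  \]
  Write $v(F)$ for the sum of the coordinates of $v$ in $F$. We claim
  that
  \begin{equation}
    \label{eq:small-sets}
    v_{r,n}(F)\leq\frac8n\qquad(r\geq1,\ F\in\cS_{r-1})\ .
  \end{equation}
  For $r=1$ this holds because the non-zero coordinates of $v_{1,n}$
  equal $1/n$. Assume it for some $r\geq1$, and let $F\in\cS_r$ be a
  non-empty subset of the support of $v_{r+1,n}$. Choose $i$ with
  $n_i\leq\min F<n_{i+1}$. Then $F$ is a union of fewer than $n_{i+1}$
  members of $\cS_{r-1}$. Since $n_{i+1+l}\geq2^ln_{i+1}$ for
  $l\geq0$, we obtain
  \[
  n\,v_{r+1,n}(F)\leq1+\sum_{l=0}^\infty\min\{1,8\cdot2^{-l}\}=6\ .
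  \]
  This proves~\eqref{eq:small-sets}.

  Now let $f$ belong to the norming set $W$ of $T$. Induction on the
  construction of $f$ shows that
  $\{i:\ \abs{f(t_i)}>2^{-r}\}\in\cS_{r-1}$ for every $r\geq1$. Hence
  $\norm{v_{r,n}}_T\leq8/n+2^{-r}$. Take $n=g_r(2)$. Then
  $n\geq2^{r+1}$ and $g_r(n)=g_{r+1}(2)$, so $v=v_{r,n}$ has the
  required properties.
\end{proof}

\begin{thm}
  \label{thm:lower}
  There is an absolute constant $c>0$ such that, for $p=1$ and for
  $2\leq p<\infty$, the unit vector basis of $T^{(p)}$ satisfies
  $\Phi(M)\geq c\,2^{\alpha(M)/p}$ for all integers $M\geq2$.
\end{thm}

\begin{proof}
  Here $\norm{\cdot}$ denotes the norm of $T^{(p)}$. Since
  $\Phi(M)\geq\gamma(I)=1$, we may assume that $r=\alpha(M)-3$ is at
  least~$3$. Put
  \[
  m=g_{r+1}(2)\ ,\qquad N=(8m^2+1)^m\ .
  \]
  Let $P$ be the coordinate projection onto $(N,\infty)$, and define
  \[
  Sx=\Big(\sum_{i=1}^Nt_i^*(x)\Big)\sum_{i=1}^Nt_i+Px\ .
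  \]
  Every diagonal entry of $S$ equals $1$. By~\eqref{eq:g4} and the
  definition of $\alpha$,
  \[
  \norm{S}\leq N^2+1\leq m^{9m^2}<g_4(m)\leq g_{r+1}(m)
  =g_{r+2}(2)\leq M\ .
  \]
  Suppose that $I=BSA$ with $\norm{A}=1$ and $\norm{B}=\beta$. It is
  enough to bound $\beta$ from below by an absolute multiple of
  $2^{r/p}$. As $m\geq2^r$, we may assume that $\beta\leq m$.

  For $1\leq i\leq m$ let $u_i=PAt_i$. Then $\norm{u_i}\leq1$ and
  $Bu_i=t_i-c_iw$ for some scalar $c_i$, where
  $w=B(t_1+\dots+t_N)$. If $\norm{Bu_i}_{\ell_\infty}<1/2$, then the
  $i^{\text{th}}$ coordinate of $w$ is strictly larger in modulus than
  all the others. This can happen for at most one $i$. Hence
  \begin{equation}
    \label{eq:all-but-one}
    \norm{Bu_i}_{\ell_\infty}\geq\tfrac12\qquad
    \text{for all }i\leq m\text{ with at most one exception}\ .
  \end{equation}
  In particular, $\beta\geq1/2$.

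  We next make the usual approximation of the $u_i$ by linear
  combinations of a few disjoint vectors. Let
  $h=\sum_{i\leq m}\abs{u_i}$, the modulus being taken coordinatewise,
  so that $\norm{h}\leq m$. On the support of $h$, round the values of
  $u_i/h$ to nearest multiples of $1/(4m^2)$, and then multiply by
  $h$. This gives vectors $y_i$ with
  \begin{equation}
    \label{eq:approx}
    \norm{u_i-y_i}\leq\frac1{4m}\ .
  \end{equation}
  At most $N$ different $m$-tuples of rounded values occur. So all the
  $y_i$ lie in the span $F$ of $L\leq N$ non-zero, disjointly
  supported vectors, with supports in $(N,\infty)$. By
  Theorem~\ref{thm:co} and the definition of the convexification,
  there is a norm $\abs{\,\cdot\,}_F$ on $F$ that makes $F$ isometric
  to $\ell_p^L$ and satisfies
  \[
  \norm{y}\leq\abs{y}_F\leq\kappa\norm{y}\qquad(y\in F)\ .
  \]

  Take the $p^{\text{th}}$ roots of the coordinates of the vector in
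  Lemma~\ref{lem:average}. We obtain $a=\sum_{i\leq m}a_it_i$ with
  \[
  a_i\geq0\ ,\qquad\norm{a}_{\ell_p}=1\ ,\qquad
  \norm{a}\leq5\cdot2^{-r/p}\ .
  \]
  We estimate the quantity
  \[
  Q=\Big(\sum_{i=1}^ma_i^p\norm{By_i}_{\ell_\infty}^p\Big)^{1/p}
  \]
  in two ways. From~\eqref{eq:all-but-one}, \eqref{eq:approx} and
  $\beta\leq m$ we see that $\norm{By_i}_{\ell_\infty}\geq1/4$ with at
  most one exception. Since $\max a_i\leq\norm{a}$, it follows that
  \begin{equation}
    \label{eq:Q-lower}
    Q\geq\tfrac14\big(1-\norm{a}\big)\ .
  \end{equation}

  In the other direction, $\norm{\sum\pm a_iu_i}\leq\norm{a}$ for
  every choice of signs. Together with~\eqref{eq:approx} this gives
  \begin{equation}
    \label{eq:signs}
    \max_\pm\Big|\sum_i\pm a_iy_i\Big|_F\leq\tfrac54\kappa\norm{a}\ .
  \end{equation}
  Suppose first that $p\geq2$. For real numbers $b_i$, the average of
  $\abs{\sum\pm b_i}^p$ over all signs is at least
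  $(\sum b_i^2)^{p/2}\geq\sum\abs{b_i}^p$. Applying this in each
  coordinate of $\ell_p^L$ and using~\eqref{eq:signs}, we get
  \[
  Q\leq\beta\Big(\sum_i\abs{a_iy_i}_F^p\Big)^{1/p}
  \leq\tfrac54\kappa\beta\norm{a}\ .
  \]
  Now suppose that $p=1$. The last $\lceil k/2\rceil$ elements of any
  set of size $k$ form a member of $\cS_1$. So the $k^{\text{th}}$
  largest modulus of a coordinate of $x\in T$ is at most
  $4\norm{x}/k$, and therefore $\norm{x}_{\ell_2}\leq6\norm{x}$. Thus
  $B$ maps $(F,\abs{\,\cdot\,}_F)$ into $\ell_2$ with norm at most
  $6\beta$. Theorem~\ref{thm:gt} and~\eqref{eq:signs} yield
  \[
  Q\leq\sum_i\norm{B(a_iy_i)}_{\ell_2}
  \leq\tfrac{15}2K_G\kappa\beta\norm{a}\ .
  \]
  In either case, comparison with~\eqref{eq:Q-lower} and the bound
  $\beta\geq1/2$ gives
  \[
  1\leq(1+30K_G\kappa\beta)\norm{a}
  \leq5(2+30K_G\kappa)\,\beta\,2^{-r/p}\ .
  \]
  Since $r=\alpha(M)-3$, the theorem follows.
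\end{proof}

This finishes the proof of Theorem~\ref{main:constant}. The spaces
$T^{(p)}$ are reflexive, so passing to adjoints shows that the dual
basis has the same function $\Phi$. As $\alpha$ is unbounded, we
obtain the following.

\begin{cor}
  The unit vector bases of $T$, of $T^*$ and of the weak Hilbert space
  $T^{(2)}$ have the factorization property and fail the uniform
  factorization property.
\end{cor}

\begin{rem}
  The operators used for the lower bound are finite-rank perturbations
  of the identity, and their matrices have only zeros and ones. So the
  order of $\Phi$ is already attained on this small class.
\end{rem}

\section{Open problems}

Theorem~\ref{thm:criterion} needs the basis to be equivalent to
subsequences of more than exponential growth. This fails in Schreier's
space, whose norm is $\sup_{F\in\cS_1}\sum_{i\in F}\abs{x_i}$. There
$(e_k)$ is equivalent to $(e_{2k})$ but not to $(e_{2^k})$.

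\begin{problem}
  Does the unit vector basis of Schreier's space have the
  factorization property?
\end{problem}

Our upper bound for $\Phi$ holds in all the mixed Tsirelson spaces of
Section~\ref{sec:mixed}. The lower bound relies on
Theorem~\ref{thm:co}, which concerns disjoint rather than successive
vectors and is not available in that generality.

\begin{problem}
  For which sequences $(\theta_n)$ does the unit vector basis of
  $T[(\cS_n,\theta_n)]$ have the uniform factorization property?
\end{problem}

\end{document}
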